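\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}{20pt}{6pt}{\large\bf}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\ }
\makeatother

\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\QQ{\mathsf Q}
\def\R{\mathbb R}
\def\LL{\mathbb L}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\newcommand{\stat}[2]{\par\medskip\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\pf}{\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf The Regular Simplex Is Not Optimal \\ for Sequential Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par \leftskip=2cm \rightskip=2cm \footnotesize

Consider $N$ equally likely signals of unit power, one of which is sent
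through white Gaussian noise until the receiver decides to stop and name it.
The problem is to choose the signals so that a prescribed error probability
is met in the least expected time. When the decoding time is fixed in
advance, the vertices of a regular simplex are the best choice. This is the
weak simplex conjecture, proved in 2026. We show that its sequential
counterpart is false for every $N\ge4$ and every error probability in
$(0,1-1/N)$. The constant simplex signals are beaten by periodic signals in
the plane, and for even $N$ by scalar signals with values $\pm1$. We find the
exact first-order gain as the period tends to zero. It equals the mean square
oscillation of the boundary in a periodic optimal stopping problem. For small
error probabilities it follows that no set of four or more constant signals
is optimal.

\par}

\section{Introduction}

Suppose that a transmitter sends one of $N$ equally likely signals of unit
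power through white Gaussian noise. The receiver watches the output, stops
the transmission when the evidence suffices, and names the signal. Nothing
but the instruction to stop is fed back. The problem is to choose the signals
so that the expected time needed for a given error probability is as small as
possible. The natural candidate is the set of constant signals placed at the
vertices of a regular simplex, and this paper asks whether it is optimal.

For a fixed decoding time the question goes back to Shannon (see \cite{Ri})
and is known as the weak simplex conjecture. Partial results were obtained in
\cite{Ba} and \cite{LS}, and the variant in which only the average energy of
the signals is constrained was disproved in \cite{St}. The conjecture itself
was proved by Mulgund \cite{Mu}, with the equality cases settled in \cite{Mu}
and \cite{SYXI}. Thus the constant simplex minimises the error probability at
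all deadlines simultaneously. Feedback is listed in \cite[Section 8]{Mu} among
the extensions which that proof does not reach.

Transmission until the receiver calls a stop was analysed for orthogonal
signals in \cite{Vi}, and is now studied under the name of stop feedback (see
\cite{PPV}). For given signals the receiver faces a sequential test of $N$
hypotheses. Asymptotically optimal tests are known (see \cite{DTV}), and
their performance is governed to first order by the distance from each signal
to its nearest neighbour, which again favours the simplex. The exactly optimal
test leads to a free-boundary problem in $N-1$ dimensions, studied in
\cite{CF}. For three orthogonal signals the boundaries were characterised by
integral equations in \cite{EPZ}. These papers do not compare the exact risks
of different signal sets, and we know of no earlier result deciding the
optimality of the simplex for any $N\ge3$.

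We show that, in contrast to the case of a deadline, the simplex is
\emph{never} optimal when $N\ge4$. For $N=4$, for example, it is beaten by
repeating the binary words $+++$, $+--$, $-+-$, $--+$ with a small period
$h$. Over whole periods these signals are equivalent to the constant simplex,
and by \cite{Mu} they are no better at any fixed time. Nevertheless they
reduce the least expected decoding time by $\Gamma h+o(h)$ with $\Gamma>0$.
Informally, a receiver close to stopping needs information about one direction
of the state space only. The periodic signals supply this information at an
uneven rate, and the receiver profits by moving the stopping boundary in step
with it.

The proof rests on a boundary layer of width $\sqrt h$. Such layers are
familiar from discrete-time approximations of stopping problems (see \cite{Ch}
and \cite{DW}), and periodic half-space problems are a standard tool for
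oscillating boundary data (see \cite{BM}). Here the boundary is free and not
explicit, and the oscillating diffusion matrix may have rank one. The main new
step is an identity which expresses the gain as the time variance of the free
boundary in the layer. Our results do not decide the case $N=3$, nor whether
the simplex is the best among constant signal sets.

\section{Outline of the paper}

Section 3 formulates the problem and introduces periodic codes and their
constant averages. In Section 4 a change of measure reduces both to optimal
stopping problems in $\R^{N-1}$ which share the same transition kernel over one
period. In Section 5 we study the constant problem and find the quadratic
behaviour of its value function at the optimal stopping boundary.

Section 6 treats a periodic stopping problem in one dimension and derives the
variance identity. In Section 7 we show that this problem describes the
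boundary layer. Section 8 carries the gain from the layer to the initial point
and gives the expansion of the Bayes risk. In Section 9 we pass to a prescribed
error probability and answer the initial question (Theorem 12 and Corollaries
13 and 14).

\section{Formulation of the problem}

1.\ Let $N\ge3$ and set $n=N-1$. A \emph{signal set} $s=(s_1,\dots,s_N)$
consists of Borel functions $s_i:[0,\infty)\to\R^d$ with $|s_i(t)|=1$, where
$d$ is arbitrary. (Any other power reduces to this one by Brownian scaling.)
The receiver observes
\begin{equation} \label{3.1}
dX_t=s_\theta(t)\,dt+dB_t
\end{equation}
where $\theta$ is uniform on $\{1,\dots,N\}$ and $B$ is an independent standard
Brownian motion. A decision rule consists of a stopping time $\tau$ of $X$ and
a guess $\hat\theta$ based on the observations up to $\tau$. Both may use an
independent random variable known to the receiver. For $\eps>0$ and $c>0$ set
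\begin{align} \label{3.2}
&T(s,\eps)=\inf\,\{\,\EE\tau\mid\PP(\hat\theta\ne\theta)\le\eps\,\}\\
\label{3.3}
&V(s,c)=\inf\,\big[\,\EE\tau+c\,\PP(\hat\theta\ne\theta)\,\big]
=\inf_{\eps>0}\,\big[\,T(s,\eps)+c\,\eps\,\big].
\end{align}
Randomisation makes $T(s,\cdot)$ convex and has no effect on the Bayes risk
$V$. Note that $T(s,\eps)=0$ for $\eps\ge1-1/N$. We call $s$ \emph{optimal at
$\eps$} if it minimises $T(\cdot,\eps)$ over all signal sets. The \emph{regular
simplex} $s^*$ is the constant signal set with $s_i^*\cdot s_j^*=-1/n$ for
$i\ne j$.

\medskip
2.\ A \emph{code} is a signal set $s$ of period one such that $s_1,\dots,s_N$
are affinely independent in $L^2([0,1];\R^d)$. We write $s^h(t)=s(t/h)$. The
\emph{average} of $s$ is a constant signal set $\bar s$ with
\begin{equation} \label{3.4}
\bar s_i\cdot\bar s_j=\int_0^1s_i(t)\cdot s_j(t)\,dt .
\end{equation}
It is unique up to isometry. We call $s$ a \emph{simplex code} if
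$\bar s=s^*$. We call $s$ \emph{modulated} if at least one of the distances
$|s_i(t)-s_j(t)|$ is not almost everywhere constant.

\medskip
3.\ Modulated simplex codes exist for every $N\ge4$. Identify $\R^2$ with
$\mathbb C$ and set
\begin{equation} \label{3.5}
s_j(t)=e^{2\pi\mathrm ijk/N}\quad\text{for}\quad
t\in\big[\tfrac{k-1}n,\tfrac kn\big)\quad\text{and}\quad k=1,\dots,n .
\end{equation}
Summing roots of unity shows that \eqref{3.4} equals $-1/n$ for $i\ne j$. For
$k=1$ the signals form a regular $N$-gon, whose mutual distances are not all
equal, so the code is modulated. When $N$ is even we can also take $d=1$ and
let $s(t)$ spend equal time at each vector of $\{-1,1\}^N$ with zero sum.

\section{Measure change}

In this section we express the problems for $s^h$ and $\bar s$ on a common
state space. A code $s$ is fixed from now on.

\medskip
1.\ The differences $s_i-s_j$ span an $n$-dimensional subspace of
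$L^2([0,1];\R^d)$. Choose an orthonormal basis of it, and let $L(t)$ be the
bounded periodic $n\times d$ matrix having these functions as rows. Set
$m_i=\int_0^1L(t)s_i(t)\,dt$ and $R(t)=L(t)L(t)^{\mathsf T}$. Then
\begin{equation} \label{4.1}
s_i(t)-s_j(t)=L(t)^{\mathsf T}(m_i-m_j)\quad\&\quad\int_0^1R(t)\,dt=I .
\end{equation}
The vectors $m_i\in\R^n$ are affinely independent. They have a common length,
at most one, because the component of $s_i$ orthogonal to the subspace does
not depend on $i$. By \eqref{4.1} and polarisation, $R(t)$ and the squared
distances $|s_i(t)-s_j(t)|^2$ determine each other linearly. Hence $s$ is
modulated if and only if $R$ is not almost everywhere equal to $I$.

\medskip
2.\ The formula
\begin{equation} \label{4.2}
p_i(y)=e^{m_i\cdot y}\Big/\sum_{j=1}^Ne^{m_j\cdot y}
\end{equation}
defines a diffeomorphism $p$ from $\R^n$ onto the open probability simplex. Let
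$\PP_y$ be the measure under which $\theta$ has law $p(y)$, so that
$\PP_0=\PP$. Let $\QQ$ be the measure under which $X$ is a standard Brownian
motion. When the signals are $s^h$, the Girsanov theorem shows that the density
of $\PP_y$ with respect to $\QQ$ on the observations up to time $t$ is
\begin{equation} \label{4.3}
\Lambda_t^h=\sum_{i=1}^Np_i(y)\exp\Big(\int_0^ts_i^h\cdot dX-\frac t2\Big).
\end{equation}
By \eqref{4.1} and the Bayes formula, the posterior law of $\theta$ is
$p(Y_t^h)$ where
\begin{equation} \label{4.4}
Y_t^h=y+\int_0^tL(r/h)\,dX_r .
\end{equation}
In particular $p(Y^h)$ is a martingale. For $\bar s$ the same construction gives
$Y_t=y+m_\theta t+B_t$, with $B$ now $n$-dimensional. In the filtration of the
observations $Y$ is a diffusion with generator
\begin{equation} \label{4.5}
\LL=\tfrac12\Delta+\bar m(y)\cdot\nabla\quad\text{where}\quad
\bar m=\textstyle\sum_ip_i\,m_i .
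\end{equation}
Given $\theta=i$, the increments of both $Y^h$ and $Y$ over successive periods
are independent with law $N(hm_i,hI)$. The chains $(Y^h_{kh})$ and $(Y_{kh})$
therefore have the same transition kernel, which we denote by $\cP_h$.

\medskip
3.\ Set $g_i=c\,(1-p_i)$ and $g=\min_ig_i$. The Bayes risks for the prior $p(y)$
are
\begin{equation} \label{4.6}
v_h(y)=\inf_\tau\EE_y\big[\tau+g(Y_\tau^h)\big]\quad\&\quad
v(y)=\inf_\tau\EE_y\big[\tau+g(Y_\tau)\big]
\end{equation}
so that $v_h(0)=V(s^h,c)$ and $v(0)=V(\bar s,c)$. Each of them is an infimum of
functions $\sum_ip_i(y)\,r_i$, where $r_i\ge0$ is the risk of a rule given
$\theta=i$. Hence they are concave functions of $p(y)$, and $v_h(Y^h)$ and
$v(Y)$ are supermartingales. Dynamic programming over one period gives
\begin{equation} \label{4.7}
v_h(y)=\inf_{\sigma\le h}\EE_y\big[\sigma+g(Y_\sigma^h)\,1_{\{\sigma<h\}}
+v_h(Y_h^h)\,1_{\{\sigma=h\}}\big].
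\end{equation}
We write $w=g-v$, $w_i=g_i-v$ and $u_h=(v-v_h)/h$.

\stat{Lemma 1}{We have $|u_h|\le1$ on $\R^n$ and
$|T(s^h,\eps)-T(\bar s,\eps)|\le h$ for all $\eps>0$.}

\pf The increment of $Y^h$ over a period is a sufficient statistic for the
observations in that period, and the same is true of $Y$. The two increments
have the same law given $\theta$. Hence a receiver in either model can simulate,
at the end of each period, the observations of the other model during that
period. Every rule for one model can thus be imitated in the other with the
same error probability and a delay of at most $h$. \epf

\stat{Lemma 2}{For all $y\in\R^n$ we have
\begin{equation} \label{4.8}
|u_h-\cP_hu_h|(y)\le\PP_y\Big(\min_{t\le h}w(Y_t^h)\le2h\Big)
+\PP_y\Big(\min_{t\le h}w(Y_t)\le2h\Big).
\end{equation}}

\pf Taking $\sigma=h$ in \eqref{4.7} gives $v_h\le h+\cP_hv_h$. For a general
$\sigma$, the supermartingale property of $v_h(Y^h)$ shows that the expectation
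in \eqref{4.7} is at least
\[
h+\cP_hv_h(y)+\EE_y\big[\big((g-v_h)(Y^h_\sigma)-h\big)1_{\{\sigma<h\}}\big].
\]
Here $g-v_h\ge0$, and $g-v_h\ge w-h$ by Lemma 1. Thus $(h+\cP_hv_h-v_h)/h$ lies
between zero and the first probability in \eqref{4.8}. In the same way
$(h+\cP_hv-v)/h$ lies between zero and the second one. Subtracting gives
\eqref{4.8}. \epf

\section{Optimal stopping boundaries for constant signals}

In this section we study $v$. Propositions 3 and 4 are essentially known.
Convexity of the stopping sets goes back to \cite{ABG}, the free-boundary
problem is that of \cite{CF}, and the arguments for concavity and for ties are
as in \cite[Section 8]{EPZ}. We give proofs because we need bounds that are
uniform in $c$.

The cost $c$ ranges over a compact subset of $(0,\infty)$. The letters $K$ and
$\kappa$ denote positive constants which may depend on this set, on the code,
and on the radius $r$ when one is present, but not on $h$.

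\medskip
1.\ Let $C=\{w>0\}$ and $D=\{w=0\}$. We write $C(c)$, $D(c)$ and $v^c$ when the
cost matters, and note that $|v^c-v^{c'}|\le|c-c'|$. By the general theory of
optimal stopping (see \cite[Chapter I]{PS}), the process $t+v(Y_t)$ is a
submartingale, and it is a martingale up to the first entry time $\tau_D$ of $Y$
into $D$. Hence $\EE_y\tau_D\le c$ and $\tau_D$ is optimal.

\stat{Proposition 3}{The function $v$ belongs to $C^{1,1}(\R^n)$ with
$|\nabla v|+|\nabla^2v|\le K$, and $\LL v=-1_C$ almost everywhere.}

\pf For $|x|\le1$ we see from \eqref{4.2} that $p_i(y+x)\le(1+K|x|)\,p_i(y)$ and
$p_i(y+x)+p_i(y-x)\le(2+K|x|^2)\,p_i(y)$. Using a rule which is nearly optimal
at $y$ we obtain the same inequalities for $v$. As $0\le v\le c$, they give
$|\nabla v|\le K$ and $\nabla^2v\le KI$ in the sense of distributions. From
$-t\le\cP_tv-v\le0$ we get $-1\le\LL v\le0$ in the same sense. Thus $\Delta v$
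is bounded, and together with the upper bound this bounds $\nabla^2v$. The
martingale property gives $\LL v=-1$ in $C$. Almost everywhere on $\{v=g_i\}$
we have $\LL v=\LL g_i=0$. \epf

2.\ Let $D_i=\{w_i=0\}$, so that $D=\bigcup_iD_i$. Let $O_i$ be the open cone on
which $p_i>p_j$ for all $j\ne i$. We write $B(z,\ell)$ for the ball with centre
$z$ and radius $\ell$.

\stat{Proposition 4}{{\rm(i)} We have $D_i\subseteq O_i$. The set $p(D_i)$ is
convex, and $D_i$ contains every $y$ with $1-p_i(y)\le1/(4c+2)$.

{\rm(ii)} For every $r>0$ the volume of $D\cap B(z,\ell)$ is at least
$\kappa\ell^n$ whenever $z\in D$, $|z|\le r$ and $\ell\le r$. The process $Y$
enters the interior of $D$ immediately after $\tau_D$.

{\rm(iii)} The boundary $\partial D$ is a $C^1$ hypersurface. The values of its
unit normal $\nu$, directed into $C$, cover a non-empty open subset of the unit
sphere.

{\rm(iv)} The support of the law of $Y_{\tau_D}$ under $\PP_0$ is the whole of
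$\partial D$.}

\pf (i) If the largest coordinate of $p(y)$ is shared by $i\ne j$, then
\[
\EE_yg(Y_t)\le g(y)-\tfrac c2\,\EE_y|p_i(Y_t)-p_j(Y_t)| .
\]
The last expectation is of order $\sqrt t$ as $t\downarrow0$, because the
gradient of $p_i-p_j$ at $y$ equals $p_i(y)(m_i-m_j)\ne0$. Hence $y\in C$, which
shows that $D_i\subseteq O_i$. The set $p(D_i)$ is convex since $w_i$ is a
non-negative convex function of $p$.

The martingale $q_t=1-p_i(Y_t)$ satisfies $d\langle q\rangle_t\le4q_t^2\,dt$. Put
$q_*=1/(4c+2)$. Let $\phi$ be the $C^1$ function which vanishes on $[0,q_*]$,
satisfies $\phi''(q)=1/(2cq^2)$ on $(q_*,1/2)$, and is affine on $[1/2,1]$. Then
$\phi'(1/2)=2$, so that $\phi(q)\ge(2q-1)_+$ and
\[
g(Y_t)\ge c\min(q_t,1-q_t)\ge c\,(q_t-\phi(q_t)).
\]
By It\^o's formula $t+c\,(q_t-\phi(q_t))$ is a submartingale. Therefore
$v(y)\ge cq_0=g_i(y)$ when $q_0\le q_*$.

(ii) By (i) the convex set $p(D_i)$ contains a closed ball which does not depend
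on $c$. It then contains the convex hull of this ball and $p(z)$ for each
$z\in D_i$. Since $p$ is a diffeomorphism, $D$ satisfies an interior cone
condition uniformly on bounded sets. This gives the volume bound and, by
Blumenthal's zero-one law, the second claim.

(iii) We use the following theorem of Caffarelli \cite{Ca} (see also
\cite{FGS}). Suppose that $u\ge0$ is a $C^{1,1}$ solution to
$\Delta u=f\,1_{\{u>0\}}$ with $f$ positive and H\"older continuous. Then the
boundary of $\{u>0\}$ is a $C^1$ hypersurface near each of its points at which
$\{u=0\}$ has positive lower density. Near $z\in\partial D_i$ this applies to
$u=w_i$ with $f=2(1-\bar m\cdot\nabla w_i)$, since $f$ is Lipschitz and $f(z)=2$.

Next let $e=\sum_{j>1}\alpha_j(m_1-m_j)$ with all $\alpha_j>0$. Such vectors form
an open cone. The function $e\cdot y$ tends to infinity as $|y|\to\infty$ in
$O_1$, so it attains its minimum over $D_1$ at some $z\in\partial D_1$. At this
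point $\nu(z)=-e/|e|$.

(iv) We first show that $C$ is connected. The complement of $\bigcup_iO_i$ is a
cone containing the origin, and it lies in $C$. Given $y\in C\cap O_i$, choose
$e$ with $(m_i-m_j)\cdot e=1$ for all $j\ne i$. Then $p(y+te)$ moves along a
straight line towards the $i$-th vertex, so that $y+te\in D_i$ for large $t$. By
convexity $y-te\notin D_i$ for all $t\ge0$. This ray joins $y$ to $\partial O_i$
within $C$.

Now let $\phi\ge0$ be bounded and continuous with $\phi(z)>0$ at a given
$z\in\partial D$. The function $\EE_y\phi(Y_{\tau_D})$ is $\LL$-harmonic in $C$,
and by the cone condition it tends to $\phi(z)$ as $y\to z$. By the strong
maximum principle it is positive at $0\in C$. \epf

3.\ We now magnify $v$ at the boundary while allowing the cost to vary. Let
$\rho_c(y)$ denote the distance from $y$ to $D(c)$.

\stat{Proposition 5}{Let $c_k\to c$.

{\rm(i)} Every compact subset of $C(c)$ lies in $C(c_k)$ for large $k$, and
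every compact subset of the interior of $D(c)$ lies in $D(c_k)$ for large $k$.

{\rm(ii)} If $z_k\in\partial D_i(c_k)$, $z_k\to z$ and $\ell_k\to0$ with
$\ell_k>0$, then $z\in\partial D_i(c)$ and
\begin{equation} \label{5.1}
\ell_k^{-2}\,w_i^{c_k}(z_k+\ell_kx)\to(x\cdot\nu(z))_+^2
\end{equation}
locally uniformly in $x$. If moreover $z_k$ is a point of $D(c_k)$ nearest to
$z_k+\ell_kx_k$ and $x_k\to x$, then $x\cdot\nu(z)=|x|$.

{\rm(iii)} For every $r>0$ we have $w^c\ge\kappa\rho_c^2$ on $B(0,r)$, uniformly
in $c$.}

\pf (i) The first claim follows from the uniform convergence of $w^{c_k}$. For
the second, let $B(y,\ell)\subseteq D_i(c)$ with $\ell\le1$, and suppose that
$y\in C(c_k)$. The function $w_i^{c_k}-|\cdot-y|^2/(n+2)$ is $\LL$-subharmonic in
$B(y,\ell)\cap C(c_k)$, positive at $y$, and negative on $D_i(c_k)$. By the
maximum principle $w_i^{c_k}\ge\ell^2/(n+2)$ somewhere on $\partial B(y,\ell)$.
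But $w_i^{c_k}\le2|c_k-c|$ there, so this is impossible for large $k$, uniformly
in $y$.

(ii) By (i) we have $z\in\partial D_i(c)$. Put $\nu=\nu(z)$, $E_k=p(D_i(c_k))$
and $E=p(D_i(c))$. For fixed $x$ write $p(z_k+\ell_kx)=p(z_k)+\ell_k\zeta_k$, so
that $\zeta_k\to\zeta=p'(z)x$.

If $x\cdot\nu<0$, then $p(z)+\eta\zeta$ is interior to $E$ for some $\eta>0$. By
(i) we have $p(z_k)+\eta\zeta_k\in E_k$ for large $k$, and convexity gives
$z_k+\ell_kx\in D_i(c_k)$. Again by (i), every limit of supporting hyperplanes of
$E_k$ at $p(z_k)$ supports $E$ at $p(z)$, and so equals the tangent hyperplane.
Hence $z_k+\ell_kx\in C(c_k)$ for large $k$ if $x\cdot\nu>0$.

The functions on the left of \eqref{5.1} vanish at zero together with their
gradients, and have uniformly bounded second derivatives. By Proposition 3 and
what we have just shown, any limit $U$ of them vanishes on $\{x\cdot\nu<0\}$ and
solves $\Delta U=2\cdot1_{\{x\cdot\nu>0\}}$. Then $U-(x\cdot\nu)_+^2$ is harmonic
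in $\R^n$ and vanishes on a half-space, which proves \eqref{5.1}. In the last
claim the open ball $B(x,|x|)$ cannot meet $\{x'\cdot\nu<0\}$, and this forces
$x\cdot\nu=|x|$.

(iii) Otherwise there are $c_k\to c$ and $y_k\to y$ with
$\ell_k=\rho_{c_k}(y_k)>0$, $\ell_k\to\ell$ and $w^{c_k}(y_k)/\ell_k^2\to0$. If
$\ell=0$, then (ii) shows that the ratio tends to one along a subsequence. If
$\ell>0$, then by (i) the open ball $B(y,\ell)$ misses the interior of $D(c)$,
which is dense in $D(c)$. Thus $w^c(y)>0$. Both cases are contradictory. \epf

\section{Periodic free-boundary problem}

In this section we study the one-dimensional problem which will describe the
motion normal to $\partial D$.

\medskip
1.\ Let $a$ be a Borel function of period one with $0\le a\le a_*<\infty$ and
$\int_0^1a(t)\,dt=1$. Set $A(t)=\int_0^ta(r)\,dr$. Let $\xi$ be a Brownian motion
run with the clock $A$, and let $P_{r,t}$ denote convolution with
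$N(0,A(t)-A(r))$. We call $F:\R\to[0,\infty)$ a \emph{profile} for $a$ if $F$ is
convex, $F(x)-x_+^2$ is bounded, and
\begin{equation} \label{6.1}
F(x)=\sup_{0\le\sigma\le1}\EE_{0,x}\big[F(\xi_1)\,1_{\{\sigma=1\}}-\sigma\big]
\end{equation}
where the supremum is over stopping times. The profiles we need will be
constructed in Section 7. Given a profile, define
\begin{equation} \label{6.2}
W(t,x)=\sup_{t\le\sigma\le1}\EE_{t,x}\big[F(\xi_1)\,1_{\{\sigma=1\}}-(\sigma-t)\big]
\end{equation}
for $t\in[0,1]$. Since $W(0,\cdot)=W(1,\cdot)=F$, we may extend $W$ periodically.
The function $F$ is convex and bounded at $-\infty$, hence non-decreasing. So
$W\ge0$ is convex and non-decreasing in $x$. Dynamic programming gives
\begin{equation} \label{6.3}
P_{r,t}W(t,\cdot)-(t-r)\le W(r,\cdot)\le P_{r,t}W(t,\cdot)\quad\text{for}\quad r\le t .
\end{equation}
It follows that $W-x_+^2$ is bounded. By convexity $W$ is then locally Lipschitz
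in $x$ uniformly in $t$, and by \eqref{6.3} it is jointly continuous. Jensen's
inequality in \eqref{6.3} shows that $t\mapsto W(t,x)-t$ is non-increasing.

The process $W(t,\xi_t)$ is a submartingale by \eqref{6.3}. By the general
theory \cite[Chapter I]{PS}, applied in each period, $W(t,\xi_t)-t$ is a
martingale up to the first time $\sigma_0$ at which $W(t,\xi_t)=0$. These two
facts yield
\begin{equation} \label{6.4}
0\le W(r,x)-P_{r,t}W(t,\cdot)(x)+(t-r)\le(t-r)\,\PP_{r,x}(\sigma_0<t).
\end{equation}

\stat{Lemma 6}{For any profile there is a bounded periodic Borel function $b$
such that $W(t,x)>0$ if and only if $x>b(t)$. There is at most one profile for
each $a$.}

\pf Set $b(t)=\sup\,\{x\mid W(t,x)=0\}$. It is bounded above because $W-x_+^2$ is
bounded. Start at $(t,x)$ with $x<0$, and let $\eta$ be the minimum of $\sigma_0$
and the first time at which $\xi=0$. Put $\alpha=\PP_{t,x}(\xi_\eta=0)$ and
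$K_0=\max W(\cdot,0)$. Then
\[
W(t,x)\le K_0\,\alpha-\EE_{t,x}(\eta-t)\quad\&\quad
x^2\alpha\le\EE_{t,x}(\xi_\eta-x)^2\le a_*\,\EE_{t,x}(\eta-t).
\]
Hence $W(t,x)=0$ when $x^2\ge a_*K_0$, so that $b$ is bounded below. It is upper
semicontinuous since $W$ is continuous.

Let $F_1$ and $F_2$ be profiles, and set $\psi(x)=F_2(x)-F_1(x+\delta)$ with
$\delta>0$. Then $\psi$ vanishes near $-\infty$ and tends to $-\infty$ at
$+\infty$. From \eqref{6.1} we get $\psi\le P_{0,1}\psi_+$, which cannot hold at
a positive maximum of $\psi$. Thus $\psi\le0$. Letting $\delta\downarrow0$ and
exchanging the two profiles gives $F_1=F_2$. \epf

2.\ We now show that the excess of $F$ over $x^2$ at infinity is determined by
the oscillation of $b$. Testing against exponential solutions of the heat
equation, as in \eqref{6.7} below, is a known way of obtaining integral
equations for stopping boundaries (see e.g.\ \cite{CFi}).

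\stat{Proposition 7 (Variance identity)}{If $F$ is a profile, then
$\int_0^1b(t)\,dt=0$ and
\begin{equation} \label{6.5}
\lim_{x\to\infty}\big(F(x)-x^2\big)=\int_0^1b^2(t)\,dt+\int_0^1\big(A(t)-t\big)\,dt .
\end{equation}
The first integral is strictly positive unless $A(t)=t$ for all $t$.}

\pf 1.\ For $0<\delta\le1$ set
$f_\delta(t,x)=\big(P_{t,t+\delta}W(t+\delta,\cdot)(x)-W(t,x)\big)/\delta$. By
\eqref{6.3} we have $0\le f_\delta\le1$. We claim that
$f_\delta\to1_{\{x>b(t)\}}$ almost everywhere as $\delta\downarrow0$. For $x>b(t)$
this follows from \eqref{6.4}.

For the other side, note that for almost every $t$ the monotone functions
$W(t,q)-t$ are differentiable at $t$ for all rational $q$. Fix such a $t$, and
let $x<q<b(t)$ with $q$ rational. As $W(\cdot,q)$ has a minimum equal to zero at
$t$, we have $W(t+\delta,q)=o(\delta)$. Therefore
\[
\delta f_\delta(t,x)\le W(t+\delta,q)
+\EE_{t,x}\big[(K+\xi_{t+\delta}^2)\,1_{\{\xi_{t+\delta}>q\}}\big]=o(\delta)
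\]
and the claim follows. Since $b$ is bounded below, the Gaussian tail bound also
gives $f_\delta(t,x)\le Ke^{-x^2/K}$ for $x\le0$, uniformly in $t$ and $\delta$.

\medskip
2.\ For a test function $\phi(t,x)$ of period one in $t$, the symmetry of the
Gaussian kernel gives
\begin{equation} \label{6.6}
\int_0^1\!\!\int_\R f_\delta\,\phi\,dx\,dt=\int_0^1\!\!\int_\R W(t,x)\,
\frac{P_{t-\delta,t}\,\phi(t-\delta,\cdot)(x)-\phi(t,x)}\delta\,dx\,dt .
\end{equation}
First take $\phi=\exp(2\pi\mathrm ikA(t)-\lambda_kx)$, where $k\ge1$ is an integer
and $\lambda_k=(1+\mathrm i)\sqrt{2\pi k}$. All integrals converge absolutely.
Since $\lambda_k^2/2=2\pi\mathrm ik$, the right-hand side of \eqref{6.6} is zero.
By dominated convergence we obtain
\begin{equation} \label{6.7}
\int_0^1\exp\big(2\pi\mathrm ikA(t)-\lambda_k\,b(t)\big)\,dt=0
\quad\text{for}\quad k=1,2,\dots
\end{equation}
If $b=0$ almost everywhere, then \eqref{6.7} says that $A$ maps Lebesgue measure
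on $[0,1]$ to the uniform law modulo one. As $A$ is continuous and
non-decreasing from $0$ to $1$, this forces $A(t)=t$. The last assertion is
proved.

\medskip
3.\ Next take $\phi=\phi(x)$ smooth with compact support. The quotient in
\eqref{6.6} tends to $a(t)\phi''(x)/2$ for almost every $t$, and is dominated by
a Gaussian function of $x$. Hence $\bar W(x)=\int_0^1a(t)W(t,x)\,dt$ satisfies
$\bar W''(x)=2\int_0^11_{\{x>b(t)\}}\,dt$ in the sense of distributions. Since
$\bar W$ vanishes near $-\infty$, we find that
\begin{equation} \label{6.8}
\bar W(x)=\int_0^1\big(x-b(t)\big)_+^2\,dt .
\end{equation}
As $\bar W-x_+^2$ is bounded, this shows that $\int_0^1b\,dt=0$ and that
$\bar W(x)=x^2+\int_0^1b^2\,dt$ for large $x$.

\medskip
4.\ Set $u=F-x_+^2$. By \eqref{6.4} and the boundedness of $b$ we have
\begin{equation} \label{6.9}
W(t,x)=P_{t,1}F(x)-(1-t)+o(1)=x^2+t-A(t)+P_{t,1}u(x)+o(1)
\end{equation}
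as $x\to\infty$, uniformly in $t\in[0,1]$. For $t=0$ this reads
$u=P_{0,1}u+o(1)$, and so $u=P_{0,1}^ku+o(1)$ for every fixed $k$. The Lipschitz
constant of $P_{0,1}^ku$ is at most $\sup|u|/\sqrt k$. It follows that
$u(x+x')-u(x)\to0$ locally uniformly in $x'$, so we may replace $P_{t,1}u$ by $u$
in \eqref{6.9}. Integrating against $a(t)\,dt$ and using Step 3 gives
\[
\lim_{x\to\infty}u(x)=\int_0^1b^2(t)\,dt+\int_0^1\big(A(t)-t\big)\,a(t)\,dt .
\]
Finally $\int_0^1(A(t)-t)(a(t)-1)\,dt=0$, because $A(t)-t$ vanishes at both ends.
This proves \eqref{6.5}. \epf

\section{Boundary layer}

In this section we identify $v_h$ within a distance of order $\sqrt h$ from
$\partial D$. For $z\in\partial D(c)$ set
\begin{equation} \label{7.1}
a_z(t)=\nu(z)^{\mathsf T}R(t)\,\nu(z)\quad\&\quad A_z(t)=\int_0^ta_z(r)\,dr .
\end{equation}
By \eqref{4.1} the function $a_z$ satisfies the assumptions of Section 6.

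\stat{Proposition 8}{For every $z\in\partial D_i(c)$ there is a profile $F_z$ for
$a_z$, and $|F_z-x_+^2|\le1$. Suppose that $h\to0$ along a sequence, $c_h\to c$,
$z_h\in\partial D_i(c_h)$ and $z_h\to z$. Then, with $g_i$ and $v_h$ taken at the
cost $c_h$, we have
\begin{equation} \label{7.2}
F^h(x):=h^{-1}(g_i-v_h)(z_h+\sqrt h\,x)\to F_z(x\cdot\nu(z))
\end{equation}
locally uniformly in $x\in\R^n$.}

\pf Write $\nu=\nu(z)$. By Lemma 1 the function $F^h$ differs by at most one from
$h^{-1}w_i(z_h+\sqrt h\,x)$. Hence Proposition 3 gives
$0\le F^h(x)\le1+K|x|^2$ on $\R^n$. Moreover $F^h$ is a convex function of
$(p(z_h+\sqrt h\,x)-p(z_h))/\sqrt h$, and these changes of variable converge
locally in $C^1$ to the linear isomorphism $p'(z)$. Every subsequence therefore
has a further subsequence along which $F^h$ converges locally uniformly to a
convex function. By \eqref{5.1} the limit differs from $(x\cdot\nu)_+^2$ by at
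most one. A bounded convex function on a hyperplane is constant, so the limit
has the form $F(x\cdot\nu)$, where $F\ge0$ is convex and $|F-x_+^2|\le1$.

Since $g_i(Y^h)$ is a martingale, \eqref{4.7} can be written as
\[
(g_i-v_h)(y)=\sup_{\sigma\le h}\EE_y\big[(g_i-g)(Y_\sigma^h)\,1_{\{\sigma<h\}}
+(g_i-v_h)(Y_h^h)\,1_{\{\sigma=h\}}-\sigma\big].
\]
Take $y=z_h+\sqrt h\,x$. The bounded function $g_i-g$ vanishes on a neighbourhood
of $z\in O_i$, so its contribution is $o(h)$ uniformly in $\sigma$. Under $\QQ$
the process $\tilde X_t=X_{ht}/\sqrt h$ is a standard Brownian motion, and
$Y_{ht}^h=y+\sqrt h\,Z_t$ with $Z_t=\int_0^tL\,d\tilde X$. Thus
\begin{equation} \label{7.3}
F^h(x)=\sup_{\sigma\le1}\EE_\QQ\Big[\Lambda_h^h\,
\big(F^h(x+Z_1)\,1_{\{\sigma=1\}}-\sigma\big)\Big]+o(1)
\end{equation}
where $\sigma$ runs over the stopping times of $\tilde X$. Neither this class nor
the process $Z$ depends on $h$. By \eqref{4.3} we have $\Lambda_h^h\to1$ in
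$L^2(\QQ)$, and the quadratic bound gives
$F^h(x+Z_1)\to F(x\cdot\nu+Z_1\cdot\nu)$ in $L^2(\QQ)$. We may therefore pass to
the limit in \eqref{7.3} uniformly in $\sigma$.

The process $Z\cdot\nu$ is a Brownian motion with the clock $A_z$. It is Markov
in the filtration of $\tilde X$, so the limiting supremum is unchanged if we use
only its own stopping times. Hence $F$ satisfies \eqref{6.1} and is a profile
for $a_z$. By Lemma 6 it does not depend on the subsequence, which proves
\eqref{7.2}. Existence for each $z$ follows by taking $c_h=c$ and $z_h=z$. \epf

Let $b_z$ be the boundary associated with $F_z$, and set
\begin{equation} \label{7.4}
\gamma(z)=\lim_{x\to\infty}\big(F_z(x)-x^2\big)\quad\&\quad
\omega_M(z)=\sup_{x\ge M/2}|F_z(x)-x^2-\gamma(z)| .
\end{equation}
Then $|\gamma|\le1$, $\omega_M\le2$, and $\omega_M\to0$ pointwise as $M\to\infty$.
By \eqref{7.2} with $c_h=c$ and $z_h=z$, the map $z\mapsto F_z(x)$ is a pointwise
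limit of continuous functions. Hence $\gamma$ and $\omega_M$ are Borel, and by
\eqref{6.5} so is $z\mapsto\int_0^1b_z^2\,dt$.

\section{Expansion of the Bayes risk}

In this section we show that the gain at the initial point is the mean of
$\gamma$ at the place where the constant problem stops. With
$\zeta=Y_{\tau_{D(c)}}$ define
\begin{equation} \label{8.1}
\Gamma(c)=\EE_0\int_0^1b_\zeta^2(t)\,dt\quad\&\quad
\Theta(c)=\EE_0\int_0^1\big(A_\zeta(t)-t\big)\,dt .
\end{equation}
By Proposition 7 we have $\Gamma(c)+\Theta(c)=\EE_0\gamma(\zeta)$.

\stat{Theorem 9}{If $h\to0$ and $c_h\to c\in(0,\infty)$, then
\begin{equation} \label{8.2}
V(s^h,c_h)=V(\bar s,c_h)-\big(\Gamma(c)+\Theta(c)\big)\,h+o(h).
\end{equation}}

\pf We argue along a sequence $h\to0$, take $u_h$ at the cost $c_h$, and write
$\rho=\rho_{c_h}$. We must show that $u_h(0)\to\EE_0\gamma(\zeta)$. Fix $r>0$ and
an integer $M\ge2$.

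\medskip
1.\ By Proposition 4(i) the distance $\rho$ is bounded on $B(0,r)$ uniformly in
$h$. By Proposition 5(iii), a point of $B(0,r+1)$ at which $w\le2h$ satisfies
$\rho\le K\sqrt h$. To reach the set $\{w\le2h\}$ from $y\in B(0,r)$, a path must
therefore travel at least $\min(1,\rho(y)-K\sqrt h)$. Both $Y^h$ and $Y$ have
bounded drift and diffusion coefficients. Lemma 2 and the exponential
inequality for continuous martingales thus give
\begin{equation} \label{8.3}
|u_h-\cP_hu_h|(y)+\PP_y\big(|Y_h-y|\ge\rho(y)/2\big)\le
e_h(y):=K\exp\Big(\!-\frac{\rho^2(y)}{Kh}\Big)
\end{equation}
for $|y|<r$ and $h\le1$.

\medskip
2.\ Let $\sigma_h$ be the first multiple of $h$ at which $\rho(Y)\le M\sqrt h$ or
$|Y|\ge r$. It has finite expectation, and under $\PP_0$ it is positive for small
$h$ since $0\in C(c)$. For $j>M$ consider the shell
\[
S_j=\{\,y\in B(0,r)\mid(j-1)\sqrt h<\rho(y)\le j\sqrt h\,\}.
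\]
If $y\in S_j$, then $j\sqrt h\le K$, and by Proposition 4(ii) the set
$D(c_h)\cap B(y,2j\sqrt h)$ has volume at least $\kappa(j\sqrt h)^n$. Under $\PP_y$
the density of $Y_{j^2h}$ on this ball is at least $\kappa(j\sqrt h)^{-n}$. So
from any point of $S_j$ the chain is stopped within $j^2$ steps with probability
at least $\kappa$. By the strong Markov property, the expected number of its
visits to $S_j$ before $\sigma_h$ is at most $j^2/\kappa$. Consequently
\begin{equation} \label{8.4}
\EE_0\sum_{kh<\sigma_h}e_h(Y_{kh})\le\alpha_M:=K\sum_{j>M}j^2e^{-(j-1)^2/K}
\end{equation}
where $\alpha_M$ does not depend on $h$ and tends to zero as $M\to\infty$.
Optional sampling for the chain, together with \eqref{8.3}, yields
\begin{equation} \label{8.5}
|u_h(0)-\EE_0u_h(Y_{\sigma_h})|\le\alpha_M\quad\&\quad\PP_0(G_h^c)\le\alpha_M
\end{equation}
where $G_h=\{\rho(Y_{\sigma_h})\ge M\sqrt h/2\}$.

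\medskip
3.\ Let $\Omega_r$ be the event that $|Y_t|<r$ for all $t\le\tau_{D(c)}$. The path
stays in $C(c)$ before $\tau_{D(c)}$. By Proposition 4(ii) it almost surely
spends intervals of time in the interior of $D(c)$ arbitrarily soon afterwards.
Proposition 5(i) therefore shows that $\sigma_h\to\tau_{D(c)}$ almost surely on
$\Omega_r$. On this event $Y_{\sigma_h}\to\zeta$, and
$\rho(Y_{\sigma_h})\le M\sqrt h$ for small $h$.

Fix such a path and consider those $h$ for which $G_h$ occurs. Write
$Y_{\sigma_h}=z_h+\sqrt h\,x_h$, where $z_h$ is a nearest point of $D(c_h)$. Then
$z_h\to\zeta$ and $M/2\le|x_h|\le M$. Along any subsequence with $x_h\to x$ we
have $x\cdot\nu(\zeta)=|x|$ by Proposition 5(ii). Since $hu_h=(g_i-v_h)-w_i$, it
follows from \eqref{5.1} and \eqref{7.2} that
$u_h(Y_{\sigma_h})\to F_\zeta(|x|)-|x|^2$ along this subsequence. Hence
\[
\limsup_{h\to0}\,|u_h(Y_{\sigma_h})-\gamma(\zeta)|\,1_{G_h}\le\omega_M(\zeta)
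\quad\text{almost surely on }\Omega_r .
\]
Using $|u_h|\le1$, Fatou's lemma and \eqref{8.5}, we conclude that
\[
\limsup_{h\to0}\,|u_h(0)-\EE_0\gamma(\zeta)|\le
3\alpha_M+\EE_0\,\omega_M(\zeta)+2\,\PP_0(\Omega_r^c).
\]
Letting first $M\to\infty$ and then $r\to\infty$ completes the proof. \epf

The term $\Theta$ records whether information arrives early or late in the
period. For simplex codes it vanishes, and only the variance remains.

\stat{Proposition 10}{Let $c>0$. If $s$ is modulated, then $\Gamma(c)>0$. If $s$
is a simplex code, then $\Theta(c)=0$.}

\pf Set $H(t)=\int_0^t(R(r)-I)\,dr$, so that
$A_z(t)-t=\nu(z)^{\mathsf T}H(t)\,\nu(z)$. If $s$ is modulated, then $H(t_0)\ne0$
for some $t_0$. A non-zero quadratic form cannot vanish on an open subset of the
sphere. By Proposition 4(iii) the set of $z$ with $A_z(t_0)\ne t_0$ is therefore
a non-empty open subset of $\partial D$. By Proposition 4(iv) it contains $\zeta$
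with positive probability, and by Proposition 7 we have $\int_0^1b_z^2\,dt>0$ on
it. Thus $\Gamma(c)>0$.

Now let $s$ be a simplex code. The permutations of $m_1,\dots,m_N$ act on $\R^n$
orthogonally and irreducibly. They preserve $D$ and the law of $Y$ under $\PP_0$.
A symmetric matrix commuting with this action is a multiple of $I$, so computing
traces gives
\[
\EE_0\big[\nu(\zeta)\nu(\zeta)^{\mathsf T}\big]=\frac In\quad\&\quad
\sum_{i<j}(m_i-m_j)(m_i-m_j)^{\mathsf T}=\frac{N^2}n\,I .
\]
By \eqref{3.4} we have $\sum_is_i(t)=0$ almost everywhere. Hence \eqref{4.1}
yields
\[
\frac{N^2}n\tr R(t)=\sum_{i<j}|s_i(t)-s_j(t)|^2=N^2
\]
for almost every $t$. Thus $\tr H(t)=0$ for all $t$, and
$\Theta(c)=n^{-1}\int_0^1\tr H(t)\,dt=0$. \epf

\section{Prescribed error probability}

In this section we return to the initial problem \eqref{3.2}.

\medskip
1.\ We first show that each error probability corresponds to a single cost. The
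proof sets Hopf's lemma against smooth fit, a device used for a different
purpose in \cite[Section 10]{EPZ}.

\stat{Lemma 11}{The function $T(\bar s,\cdot)$ is differentiable on $(0,1-1/N)$,
and its derivative $-c(\eps)$ is strictly negative.}

\pf Any rule with error probability at most $\eps$ satisfies
\[
1-\eps-1/N\le\EE_0|p(Y_\tau)-p(0)|\le2\,(\EE_0\tau)^{1/2} .
\]
Thus $T(\bar s,\eps)>0=T(\bar s,1-1/N)$. Tests of fixed length show that
$T(\bar s,\cdot)$ is finite. Its subgradients at $\eps$ therefore exist and are
negative.

Suppose that $-c_1$ and $-c_2$ are subgradients with $c_1<c_2$. By \eqref{3.3}
the function $V(\bar s,\cdot)$ is affine on $[c_1,c_2]$. Fix $c\in(c_1,c_2)$. The
risk of $\tau_{D(c)}$ is an affine function of the cost which dominates
$V(\bar s,\cdot)$ and equals it at $c$. Hence $\tau_{D(c)}$ is also optimal for
$c_2$. Since $t+v^{c_2}(Y_t)$ is a submartingale, this implies that
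$Y_{\tau_{D(c)}}\in D(c_2)$ almost surely under $\PP_0$. By Proposition 4(iv) we
get $\partial D(c)\subseteq D(c_2)$.

By \eqref{4.6} the $C^1$ function $u=v^c/c-v^{c_2}/c_2$ is non-negative, so that
$C(c)\subseteq C(c_2)$. In $C(c)$ we have $\LL u=1/c_2-1/c<0$, and hence $u>0$
there. On $\partial D(c)$ we have $u=0$ and therefore $\nabla u=0$. The set $C(c)$
satisfies an interior ball condition, because each $p(D_i(c))$ is convex and $p$
is smooth. This contradicts Hopf's boundary point lemma \cite[Lemma 3.4]{GT}.
\epf

\stat{Theorem 12}{For every code $s$ and every $\eps\in(0,1-1/N)$ we have
\begin{equation} \label{9.1}
T(s^h,\eps)=T(\bar s,\eps)-\big(\Gamma(c)+\Theta(c)\big)\,h+o(h)
\end{equation}
as $h\to0$, where $c=c(\eps)$ and $\Gamma$ and $\Theta$ are given by
\eqref{8.1}.}

\pf Let $-c_h$ be a subgradient of $T(s^h,\cdot)$ at $\eps$. By Lemma 1 these
convex functions converge uniformly to $T(\bar s,\cdot)$, so $c_h\to c$ by Lemma
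11. The infimum over the error probability in \eqref{3.3} is attained at $\eps$
both for $(s^h,c_h)$ and for $(\bar s,c)$. Hence
\[
V(\bar s,c_h)-V(s^h,c_h)\le T(\bar s,\eps)-T(s^h,\eps)\le V(\bar s,c)-V(s^h,c).
\]
Applying Theorem 9 to both sides gives \eqref{9.1}. \epf

2.\ We can now answer the question posed in Section 1.

\stat{Corollary 13}{Let $N\ge4$ and $0<\eps<1-1/N$. Then the regular simplex is
not optimal at $\eps$. Every modulated simplex code $s$ satisfies
\begin{equation} \label{9.2}
T(s^h,\eps)=T(s^*,\eps)-\Gamma(c(\eps))\,h+o(h)\quad\text{with}\quad
\Gamma(c(\eps))>0 .
\end{equation}
Such codes exist in the plane, and for even $N$ they exist with values in
$\{-1,1\}$.}

\pf Combine Theorem 12 and Proposition 10 with the examples in Section 3. \epf

3.\ For small error probabilities no other constant signal set can take the place
of the simplex. The dimension count in the next proof is the standard one for
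extreme correlation matrices (see \cite{LT}).

\stat{Corollary 14}{Let $N\ge4$. No constant signal set with affinely
independent signals is optimal at any $\eps\in(0,1-1/N)$. Moreover, there is
$\eps_N>0$ such that no constant signal set at all is optimal at any
$\eps<\eps_N$.}

\pf 1.\ Let $x_1,\dots,x_N$ be affinely independent unit vectors. We may assume
that they span $\R^d$, where $d\ge N-1$. Since $d(d+1)/2>N$, there is a symmetric
matrix $S\ne0$ with $\|S\|\le1$ and $x_i^{\mathsf T}Sx_i=0$ for all $i$. Let
$s_i(t)$ equal $(I+S)^{1/2}x_i$ on $[0,1/2)$ and $(I-S)^{1/2}x_i$ on $[1/2,1)$.
This defines a code with average $(x_i)$. It is modulated, because
$x_i^{\mathsf T}Sx_j\ne0$ for some $i\ne j$. Replacing $S$ by $-S$ changes the
sign of $R-I$, and hence of $\Theta$, while the constant problem stays the same.
For one of the two signs we therefore have $\Gamma+\Theta>0$ at $c(\eps)$, and
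Theorem 12 gives the first claim.

\medskip
2.\ For arbitrary unit vectors $x_i$, which we may take in $\R^N$, set
$\delta_i=\min_{j\ne i}|x_i-x_j|^2$ and $\delta=\sum_i\delta_i/N$. Then
\[
\delta\le\frac1{Nn}\sum_{i\ne j}|x_i-x_j|^2\le\delta^*:=\frac{2N}n
\]
with $\delta=\delta^*$ only for the regular simplex. By compactness there is
$\delta'<\delta^*$ such that $\delta\le\delta'$ for all affinely dependent sets.

A rule with error probability at most $\eps<1/(2N)$ errs with probability at
most $N\eps$ given each value of $\theta$. The relative entropy between the laws
of the stopped observations given $\theta=i$ and given $\theta=j$ equals
$|x_i-x_j|^2\,\EE(\tau\mid\theta=i)/2$. It dominates the relative entropy between
the corresponding laws of $1_{\{\hat\theta=i\}}$. This gives Wald's bound
\[
\delta_i\,\EE(\tau\mid\theta=i)\ge2(1-2N\eps)\log\frac{1-N\eps}{N\eps}.
\]
By Jensen's inequality, $T(x,\eps)\ge(2-o(1))\log(1/\eps)/\delta'$ as $\eps\to0$,
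uniformly over affinely dependent sets $x=(x_i)$.

For the simplex, stop as soon as the log-likelihood of one signal exceeds all
the others by $\lambda=\log(N/\eps)$. The error probability is at most $\eps$.
With $\beta$ a standard Brownian motion we have
\[
\EE\tau\le\int_0^\infty\min\Big(1,\;n\,\PP\big(\delta^*t/2+\sqrt{\delta^*}\,
\beta_t<\lambda\big)\Big)\,dt=\big(2+o(1)\big)\frac{\log(1/\eps)}{\delta^*}.
\]
For small $\eps$ every affinely dependent constant set is therefore beaten by
$s^*$. The remaining constant sets are covered by Step 1. \epf

The restriction $N\ge4$ cannot be removed by this method. Three unit vectors with
zero sum always form an equilateral triangle, so there is no modulated simplex
code when $N=3$.

\end{document}
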